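\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Rat}{\mathrm{Rat}_3}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Tetrahedral symmetry of the degree three minimizers for the $\alpha$-energy between two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\bf Abstract}\quad Let $\alpha>1$ and $\delta\geq0$. We consider the maps $u:\Sp\to\Sp$ of degree three which minimize
\begin{equation*}
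E_\alpha^\delta(u)=\frac1{4\pi}\int_{\Sp}\big(\delta+|du|^2\big)^{\alpha}.
\end{equation*}
This is the $p$-energy with $p=2\alpha$ if $\delta=0$, and the Sacks--Uhlenbeck energy on a sphere of radius $\sqrt\delta$ if $\delta>0$. For $\alpha=1$ every cubic rational map is a minimizer. We prove that the tetrahedral map is, up to rotations, the only cubic rational map minimizing the entropy $\int J\log J$ of its Jacobian. It follows that, for $\delta=0$ and for all small $\delta>0$, the minimizers converge to the tetrahedral map as $\alpha\to1^+$. Moreover, if $\delta>0$ is small and $\alpha$ is close to $1$, the minimizer is unique up to rotations and has exact tetrahedral symmetry.

\section{Introduction}
\quad The subject of this paper is the minimization problem
\begin{equation}\label{eq1.1}
e_\delta(\alpha):=\inf\left\{E_\alpha^\delta(u):u\in W^{1,2\alpha}(\Sp,\Sp)\ \mbox{and}\ \deg u=3\right\},
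\end{equation}
where $\Sp$ is the unit sphere of $\mathbb R^3$, $\alpha>1$ and $\delta\geq0$ are parameters, and
\begin{equation}\label{eq1.2}
E_\alpha^\delta(u)=\av{(\delta+|du|^2)^\alpha},\qquad \av{g}:=\frac1{4\pi}\int_{\Sp}g .
\end{equation}
Since $W^{1,2\alpha}$ embeds compactly into $C^0$, problem \eqref{eq1.1} always has a minimizer. The group $SO(3)\times SO(3)$ acts by rotating the domain and the target, and it preserves the problem. The words ``up to rotations'' refer to this action.

For $\delta=0$, \eqref{eq1.2} is the $p$-energy with $p=2\alpha$. For $\delta>0$ it is a constant multiple of the functional $\int(1+|du|^2)^\alpha$ on a sphere of radius $\sqrt\delta$, which Sacks and Uhlenbeck \cite{SU} introduced in order to construct harmonic maps. When $\alpha=1$ the problem is very degenerate. Indeed, a map of degree three satisfies $\av{|du|^2}\geq6$, and equality holds exactly on the $14$-dimensional manifold $\Rat$ of rational maps of degree three. Here and below we identify $\Sp$ with $\mathbb C\cup\{\infty\}$ by
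\begin{equation*}
x_1+ix_2=\frac{2z}{1+|z|^2},\qquad x_3=\frac{1-|z|^2}{1+|z|^2}.
\end{equation*}

Lamm, Malchiodi and Micallef \cite{LMM1,LMM2} discovered that not every harmonic map is a limit of $\alpha$-harmonic maps. They proved that the $\alpha$-harmonic maps of degree one and low energy are rotations, so that no other M\"obius map is obtained as $\alpha\to1^+$. Related results in degrees $0$ and $\pm1$ can be found in \cite{HLM,Sh}. The rotations minimize the energy because their energy density is constant. A rational map of higher degree has branch points, and it is then not clear which maps are selected, or what symmetry the minimizers have.

A prediction for degree three comes from the theory of Skyrmions. Let $J=J_R=\frac12|dR|^2$ be the Jacobian of a rational map $R$. Houghton, Manton and Sutcliffe \cite{HMS} minimized $\av{J^2}$ within symmetric families of rational maps. In degree three they found that the axially symmetric map $z^3$ is beaten by a map which, up to rotations, is
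\begin{equation}\label{eq1.3}
T(z)=\frac{1+i\sqrt3\,z^2}{z\,(z^2+i\sqrt3)} .
\end{equation}
Its four branch points form a regular tetrahedron. Numerical searches without symmetry assumptions lead to the same map \cite{BS}, and tetrahedral symmetry is also observed for baby Skyrmions of degree three on the sphere \cite{HK}. As far as we know, the global minimality of a tetrahedral map has not been proved for any of these energies. One difficulty is that symmetrization produces axially symmetric maps, which are the wrong candidates here.

Our purpose is to prove such a result for \eqref{eq1.1}. To state it, we introduce the limit functionals
\begin{equation}\label{eq1.4}
G_\delta(u)=\av{(\delta+|du|^2)\log(\delta+|du|^2)},\qquad \cS(R)=\av{J_R\log J_R},
\end{equation}
so that $G_0=2\cS+6\log2$ on $\Rat$. We denote by $\cO$ the orbit of $T$ under $SO(3)\times SO(3)$. The first theorem is of a standard type and identifies the limit problem.

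\begin{theorem}\label{th1}
Let $\delta\geq0$, and let $u_k$ be a minimizer of $e_\delta(\alpha_k)$, where $\alpha_k\to1^+$. Then a subsequence of $\{u_k\}$ converges strongly in $H^1$ to a minimizer of $G_\delta$ on $\Rat$, and
\begin{equation}\label{eq1.5}
e_\delta(\alpha_k)=\delta+6+(\alpha_k-1)\Big(\min_{\Rat}G_\delta+o(1)\Big)\ \mbox{ as }\ k\to\infty.
\end{equation}
\end{theorem}

Theorem \ref{th1} leaves us with a nonconvex problem in eight variables, once the rotations are factored out. Our main result solves this problem for $\delta=0$ and for small $\delta$.

\begin{theorem}\label{th2}
There is a constant $c_0>0$ such that
\begin{equation}\label{eq1.6}
\cS(R)\geq\cS(T)+c_0\operatorname{dist}_{L^2}(R,\cO)^2\quad\mbox{for all}\ R\in\Rat,
\end{equation}
and
\begin{equation}\label{eq1.7}
\cS(T)=\log\frac{243}{4}+\av{\log\big(1-3x_1^2x_2^2x_3^2\big)}.
\end{equation}
Moreover, there is $\delta_0>0$ such that, for every $\delta\in[0,\delta_0]$, the set of minimizers of $G_\delta$ on $\Rat$ is exactly $\cO$.
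\end{theorem}

In particular, the maps of degree three with least $p$-energy converge in $H^1$ to $T$, up to rotations, as $p\to2^+$.

It is natural to ask next whether the symmetry is already present before the limit is taken. Let $\mathbb T\subset SO(3)$ be the tetrahedral group of order $12$, generated by the half-turns about the coordinate axes and the cyclic permutation of the coordinates. We shall see that there is an injective homomorphism $\tau:\mathbb T\to SO(3)$ with $T\circ g=\tau(g)\circ T$.

\begin{theorem}\label{th3}
For each $\delta\in(0,\delta_0]$ there is $\alpha_0>1$ such that, if $1<\alpha<\alpha_0$, then $e_\delta(\alpha)$ has exactly one minimizer up to rotations. After a rotation this minimizer $u_\alpha$ satisfies
\begin{equation}\label{eq1.8}
u_\alpha\circ g=\tau(g)\circ u_\alpha\quad\mbox{for all}\ g\in\mathbb T,
\end{equation}
and $u_\alpha\to T$ in $C^2$ as $\alpha\to1^+$.
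\end{theorem}

\begin{remark}
The number $\delta_0$ comes from a compactness argument and is not explicit. We do not treat large $\delta$, and we do not prove that $T$ minimizes the functional $\av{J^2}$ of \cite{HMS}. For $\delta=0$ we obtain the convergence of the minimizers but not their uniqueness, because the Euler--Lagrange equation degenerates at the branch points.
\end{remark}

The proof of \eqref{eq1.6} starts from an exact formula for $\cS$ in terms of a discriminant and a resultant. Formulas of this kind are known for Lyapunov exponents in complex dynamics, see DeMarco \cite{DM}. We combine it with the fact that a generic cubic map, composed with suitable M\"obius maps, commutes with three half-turns. The resulting normal forms appear in \cite{HMS} as a symmetric family. Here they are used to parametrize all competitors, and the effect of the two M\"obius maps is estimated globally.

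The paper is arranged as follows. Section 2 contains a compactness lemma and the proof of Theorem \ref{th1}. In Section 3 we derive the formula for $\cS$ and prove Theorem \ref{th2}. In Section 4 we deduce Theorem \ref{th3} by a Lyapunov--Schmidt reduction.

\section{Limit behavior of the minimizers.}
\quad We begin by showing that a bound on $G_\delta$ rules out bubbling.

\begin{lemma}\label{lem2.1}
Let $\delta_k\to\delta\geq0$ with $\delta_k\geq0$, and let $u_k\in H^1(\Sp,\Sp)$ have degree three. Assume that $\av{|du_k|^2}\to6$ and $G_{\delta_k}(u_k)\leq C$. Then a subsequence converges strongly in $H^1$ to some $R\in\Rat$, and $G_\delta(R)\leq\liminf G_{\delta_k}(u_k)$ along this subsequence.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
We may assume that $u_k\to R$ weakly in $H^1$ and almost everywhere. The bound on $G_{\delta_k}(u_k)$ makes $|du_k|^2$ equi-integrable. The minors of $du_k$ converge to those of $dR$ in the sense of distributions, and hence weakly in $L^1$. Since $u_k$ is bounded and converges almost everywhere, we may pass to the limit in the integral formula for the degree. Thus $\deg R=3$ and
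\begin{equation*}
6\leq\av{|dR|^2}\leq\lim_{k\to\infty}\av{|du_k|^2}=6 .
\end{equation*}
So $R\in\Rat$ and the convergence is strong. The last assertion follows from Fatou's lemma, because $y\log y\geq-1$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th1}}}]
Put $\varepsilon_k=\alpha_k-1$ and fix $\widetilde R\in\Rat$. Using $y^{1+\varepsilon}\geq y+\varepsilon y\log y$ and the minimality of $u_k$, we get
\begin{equation}\label{eq2.1}
\delta+\av{|du_k|^2}+\varepsilon_kG_\delta(u_k)\leq e_\delta(\alpha_k)\leq\delta+6+\varepsilon_kG_\delta(\widetilde R)+O(\varepsilon_k^2).
\end{equation}
Since $\av{|du_k|^2}\geq6$ and $G_\delta\geq-1$, this gives $\av{|du_k|^2}\to6$ and $\limsup G_\delta(u_k)\leq G_\delta(\widetilde R)$. By Lemma \ref{lem2.1}, a subsequence converges strongly to some $R\in\Rat$ with $G_\delta(R)\leq G_\delta(\widetilde R)$. As $\widetilde R$ is arbitrary, $R$ is a minimizer. Taking $\widetilde R=R$ in \eqref{eq2.1} gives \eqref{eq1.5} along the subsequence. The argument applies to every subsequence, so \eqref{eq1.5} holds.
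\end{proof}

\section{Minimizers of the limit functional.}
\quad This section is devoted to Theorem \ref{th2}. Write $R=p/q\in\Rat$, where $p$ and $q$ are regarded as binary cubic forms, and set
\begin{equation}\label{eq3.1}
h=\frac{|p|^2+|q|^2}{(1+|z|^2)^3},\qquad f=\log h .
\end{equation}
With $\Delta=(1+|z|^2)^2\partial_z\partial_{\bar z}$ the Laplacian of $\Sp$, we have
\begin{equation}\label{eq3.2}
J=\frac{|p'q-pq'|^2(1+|z|^2)^2}{(|p|^2+|q|^2)^2}=3+\Delta f .
\end{equation}
Let $\Res=\Res(p,q)$ be the resultant. The discriminant of the pencil is a binary quartic, which we factor as
\begin{equation}\label{eq3.3}
\Disc(w_0p-w_1q)=\prod_{j=1}^4(w_0\xi_j-w_1\eta_j),\qquad \cD:=\sum_{j=1}^4\log\big(|\xi_j|^2+|\eta_j|^2\big).
\end{equation}
The points $y_j=\xi_j/\eta_j\in\Sp$ are the critical values of $R$. Neither $\Res$ nor $\cD$ changes under an $SL_2(\mathbb C)$ substitution in the domain.

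\begin{lemma}\label{lem3.1}
For every $R=p/q\in\Rat$,
\begin{align}
\cS(R)&=\cD-\log|\Res|^2+2\av{f},\label{eq3.4}\\
\cS(R)&\geq\frac32\,\cD-\log|\Res|^2-6+\log\frac{64}{27},\label{eq3.5}\\
\av{|\nabla f|^2}&=6-\log|\Res|^2+6\av{f}.\label{eq3.6}
\end{align}
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Let $\Gamma(x,x')=\log(|x-x'|^2/4)$ for $x,x'\in\Sp$. In the complex coordinate,
\begin{equation*}
\Gamma=\log\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)},
\end{equation*}
and we have $\av{\Gamma(x,\cdot)}=-1$ and $\av{\Gamma(x,\cdot)\Delta g}=g(x)-\av g$. For $w\in\mathbb C$ put
\begin{equation*}
p_w=\frac{p-wq}{\sqrt{1+|w|^2}},\qquad q_w=\frac{\bar wp+q}{\sqrt{1+|w|^2}} .
\end{equation*}
This change of the pair $(p,q)$ belongs to $SU(2)$ and preserves $h$, $J$ and $\Res$. For almost every $w$ we have $p_w=a_w\prod_{i=1}^3(z-z_i)$, where the $z_i$ are the three distinct preimages of $w$. Set $\mu_w=|a_w|^2\prod_i(1+|z_i|^2)$, and let $\av{\cdot}_w$ denote the average over $w\in\Sp$. The area formula reads $\av{Jg}=\av{\sum_ig(z_i)}_w$.

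Average $\log\big(|p_w(z)|^2(1+|z|^2)^{-3}\big)$ over $z$ and $w$ in both orders, and use \eqref{eq3.3} with $\av{\Gamma(x,\cdot)}=-1$. This gives
\begin{equation}\label{eq3.7}
\av{\log\mu_w}_w=\av f+2,\qquad \av{\log|\Disc p_w|^2}_w=\cD-4 .
\end{equation}
By \eqref{eq3.2}, $J(z_i)=|p_w'(z_i)|^2(1+|z_i|^2)^2/|q_w(z_i)|^2$. Since $|\Disc p_w|=|a_w|\prod_i|p_w'(z_i)|$ and $|\Res|=|a_w|^3\prod_i|q_w(z_i)|$, we obtain
\begin{equation}\label{eq3.8}
\sum_{i=1}^3\log J(z_i)=\log|\Disc p_w|^2+2\log\mu_w-\log|\Res|^2 .
\end{equation}
Now \eqref{eq3.4} follows from \eqref{eq3.7} and \eqref{eq3.8}.

The three squared distances between three points of $\Sp$ add up to at most $9$. Hence
\begin{equation*}
|\Disc p_w|=\mu_w^2\prod_{i<j}e^{\Gamma(z_i,z_j)}\leq\frac{27}{64}\mu_w^2 .
\end{equation*}
Inserting this in \eqref{eq3.8} and averaging, we get \eqref{eq3.5}.

Finally, let $z_j'$ be the preimages of a second point $w'$. Computing $\log|\Res(p_w,p_{w'})|^2$ in two ways gives
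\begin{equation*}
\log|\Res|^2+3\Gamma(w,w')=3\log\mu_w+3\log\mu_{w'}+\sum_{i,j}\Gamma(z_i,z_j').
\end{equation*}
By the area formula and \eqref{eq3.2}, the average of the last sum over $w$ and $w'$ equals $-9-\av{|\nabla f|^2}$. Together with \eqref{eq3.7}, this proves \eqref{eq3.6}.
\end{proof}

We now introduce the normal forms. For $a,b\in\mathbb C$ with $|a|^2+|b|^2=2$, put $c=\sqrt3\,a$ and
\begin{equation}\label{eq3.9}
R_{a,b}=\frac pq,\qquad p=b+cz^2,\qquad q=z(c+bz^2).
\end{equation}
This map commutes with $z\mapsto-z$ and $z\mapsto1/z$. These generate the group $D_2$ formed by the identity and the half-turns about the three coordinate axes. Define real numbers $m_1,m_2,m_3,\nu$ and $\rho\geq0$ by
\begin{equation*}
1+m_1=\frac{|b+c|^2}4,\quad 1+m_2=\frac{|b-c|^2}4,\quad 1+m_3=|b|^2,
\end{equation*}
\begin{equation*}
\nu=\operatorname{Im}(a\bar b),\qquad \rho^2=\frac23\sum_{k=1}^3m_k^2 .
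\end{equation*}
Since $m_{1,2}=-\frac12m_3\pm\frac{\sqrt3}2\operatorname{Re}(a\bar b)$, we have
\begin{equation}\label{eq3.10}
\sum_km_k=0,\qquad \rho^2+\nu^2=1,\qquad |m_k|\leq\rho,\qquad |m_1m_2m_3|\leq\frac{\rho^3}4 .
\end{equation}
The value $\rho=0$ gives $R_{i,1}=T$ and $R_{-i,1}$. The latter also lies in $\cO$, because $R_{a,b}(iz)=iR_{-a,b}(z)$. We shall write
\begin{equation*}
g_k=(1-m_k)\sqrt{1-m_k^2},\qquad g=g_1+g_2+g_3,\qquad \sigma=-\sum_k\log(1+m_k),
\end{equation*}
\begin{equation*}
Q(x)=\sum_km_kx_k^2,\qquad r(x)=\sqrt3\,x_1x_2x_3 .
\end{equation*}

\begin{lemma}\label{lem3.2}
Suppose that $|m_k|<1$ for $k=1,2,3$. Then $R_{a,b}\in\Rat$, and
\begin{equation}\label{eq3.11}
h=1+Q-\nu r,\qquad |\Res|^2=256\,e^{-2\sigma},\qquad \cD=\log(1728\,g^2).
\end{equation}
For every $v\in\Sp$, the critical values of $R_{a,b}$ satisfy
\begin{equation}\label{eq3.12}
\sum_{j=1}^4y_j=0,\qquad \sum_{j=1}^4\big(1-(v\cdot y_j)^2\big)=\frac8g\sum_{k=1}^3g_kv_k^2 .
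\end{equation}
Moreover, the maps $M_2\circ R_{a,b}\circ M_1^{-1}$, with such $(a,b)$ and with M\"obius maps $M_1,M_2$, are dense in $\Rat$.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
The formula for $h$ is obtained by expanding $|p|^2+|q|^2$. Next,
\begin{equation*}
|\Res|=|b|^2|b^2-c^2|^2=16\prod_k(1+m_k)\neq0 .
\end{equation*}
The discriminant of $p-wq$ is $A(w^4+1)+Bw^2$, where $A=-4bc^3$ and $B=c^4+18b^2c^2-27b^4$. We have $B\pm2A=(c\pm b)(c\mp3b)^3$ and $|c\mp3b|^2=12(1-m_{1,2})$. Therefore
\begin{equation*}
|B+2A|=48\sqrt3\,g_1,\qquad |B-2A|=48\sqrt3\,g_2,\qquad 4|A|=48\sqrt3\,g_3 .
\end{equation*}
The roots are $\pm w,\pm1/w$, where $\zeta=w^2$ solves $\zeta+1/\zeta=-B/A$. Since
\begin{equation*}
2\big(|\zeta|+|\zeta|^{-1}\big)=|\zeta+\zeta^{-1}+2|+|\zeta+\zeta^{-1}-2|,
\end{equation*}
we find $|A|(2+|\zeta|+|\zeta|^{-1})=24\sqrt3\,g$. The square of this number is $e^{\cD}$, so \eqref{eq3.11} holds.

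If $(Y_1,Y_2,Y_3)\in\Sp$ is the point $w$, then
\begin{equation*}
1-Y_1^2=\frac{|\zeta-1|^2}{(1+|\zeta|)^2},\qquad 1-Y_2^2=\frac{|\zeta+1|^2}{(1+|\zeta|)^2},\qquad 1-Y_3^2=\frac{4|\zeta|}{(1+|\zeta|)^2}.
\end{equation*}
In other words, $1-Y_k^2=2g_k/g$. The $y_j$ form the $D_2$-orbit of this point, which gives \eqref{eq3.12}.

The map $(M_1,M_2,[a:b])\mapsto M_2\circ R_{a,b}\circ M_1^{-1}$ is a rational map between irreducible varieties of complex dimension seven. The critical points of $R_{a,b}$ are the zeros of $bc(z^4+1)-(c^2-3b^2)z^2$, and their cross-ratio is not constant in $[a:b]$. Thus a generic point of the image determines $[a:b]$, and then $M_1$, up to finitely many choices, and these determine $M_2$. So the map is dominant, and the density follows.
\end{proof}

For $T$ we have $g=3$, $\sigma=0$ and $h=1-r$. Hence \eqref{eq3.4} and the symmetry $x\mapsto-x$ give \eqref{eq1.7}. Since $\av{r^2}=1/35$,
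\begin{equation}\label{eq3.13}
\cS(T)\leq\log\frac{243}4-\frac1{35}<4.0782 .
\end{equation}

The next lemma controls the dependence on $(a,b)$. Put
\begin{equation*}
\psi(m)=m-\log(1+m),\qquad \chi(m)=-\frac{1-m}2\log(1-m^2).
\end{equation*}
Then $\sigma=\sum_k\psi(m_k)$. Define $\lambda\geq0$ by
\begin{equation}\label{eq3.14}
0.645\,\lambda^2=\Psi:=2\sigma-\sum_k\chi(m_k).
\end{equation}
The first part of the lemma shows in particular that $\Psi\geq0$.

\begin{lemma}\label{lem3.3}
Suppose that $|m_k|<1$ for $k=1,2,3$. Then
\begin{equation}\label{eq3.15}
\rho\leq\lambda,\qquad \frac23\rho^2\leq\sigma\leq\frac54\Psi,\qquad 3\log\frac g3+2\sigma\geq\Psi .
\end{equation}
If in addition $\Psi\leq0.283$, then
\begin{equation}\label{eq3.16}
\cS(R_{a,b})-\cS(T)\geq0.39\,\lambda^2,\qquad \av{|\nabla f|^2}\leq0.455+1.613\,\lambda^2,
\end{equation}
and
\begin{equation}\label{eq3.17}
\frac8g\min_kg_k\geq\gamma:=\frac83(1-1.15\,\lambda)>0 .
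\end{equation}
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
For $|m|<1$ we have
\begin{equation*}
\psi(m)=\sum_{j\geq1}m^{2j}\Big(\frac1{2j}-\frac m{2j+1}\Big),\qquad \chi(m)=\sum_{j\geq1}m^{2j}\,\frac{1-m}{2j}.
\end{equation*}
A term by term comparison gives $\chi\leq\frac65\psi$, and so $\Psi\geq\frac45\sigma$. In particular, every term of the series for $2\psi-\chi$ is nonnegative. Keeping the first two terms, we get
\begin{equation*}
2\psi(m)-\chi(m)\geq m^2\Big(\frac12-\frac m6+\frac{m^2}4-\frac{3m^3}{20}\Big)\geq m^2\Big(\frac12-\frac m6+\frac{m^2}{10}\Big)\geq0.43\,m^2 .
\end{equation*}
Hence $\Psi\geq0.645\rho^2$. By \eqref{eq3.10},
\begin{equation}\label{eq3.18}
\nu^2\leq e^{-\sigma}=1-\frac34\rho^2+m_1m_2m_3\leq(1+\rho)\Big(1-\frac\rho2\Big)^2 .
\end{equation}
The logarithmic derivative of the right-hand side is $-3\rho/((1+\rho)(2-\rho))\leq-4\rho/3$. Thus $\sigma\geq\frac23\rho^2$. Jensen's inequality with the weights $(1-m_k)/3$ gives $3\log(g/3)\geq-\sum_k\chi(m_k)$. This completes the proof of \eqref{eq3.15}.

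Assume now that $\Psi\leq0.283$. Then $\lambda^2\leq0.439$ and $\sigma\leq0.354$. It follows that
\begin{equation}\label{eq3.19}
m_k>-0.58\quad\mbox{for}\ k=1,2,3 .
\end{equation}
Indeed, otherwise $e^{-\sigma}\leq0.42\cdot1.29^2<e^{-0.358}$.

Next we estimate $\av f$. Let $H=1+Q$. The inequality of arithmetic and geometric means, the bound $|r|\leq\frac13$ and \eqref{eq3.18} yield
\begin{equation*}
H\geq3e^{-\sigma/3}|x_1x_2x_3|^{2/3}\geq3e^{-\sigma/3}|r|\geq3|\nu r| .
\end{equation*}
For fixed $x$, let $\phi(y)=\frac12\log(y^2-\nu^2r^2)$. For $y$ between $1$ and $H$ we have $\nu^2r^2\leq y^2/9$, and so
\begin{equation*}
\phi''(y)=-\frac{y^2+\nu^2r^2}{(y^2-\nu^2r^2)^2}\geq-\frac{45}{32\,y^2}.
\end{equation*}
Therefore
\begin{equation*}
\phi(H)\geq\frac12\log(1-r^2)+\frac{Q}{1-\nu^2r^2}-\frac{45}{32}\psi(Q).
\end{equation*}
The middle term has average zero, because $r$ is symmetric in $x_1,x_2,x_3$ and $\sum m_k=0$. The function $\psi(y)/y^2$ is decreasing, so \eqref{eq3.19} gives $\psi(Q)\leq0.86\,Q^2$. Also $\av{Q^2}=\rho^2/5$, and $\av f=\av{\phi(H)}$ by the symmetry $x\mapsto-x$. Hence
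\begin{equation*}
2\av f\geq\av{\log(1-r^2)}-0.484\,\rho^2 .
\end{equation*}
By \eqref{eq3.4}, \eqref{eq3.11}, \eqref{eq1.7} and \eqref{eq3.15},
\begin{equation*}
\cS(R_{a,b})-\cS(T)\geq2\log\frac g3+2\sigma-0.484\rho^2\geq\frac23(\Psi+\sigma)-0.484\rho^2\geq0.39\,\lambda^2 .
\end{equation*}
Since $\av h=1$, we have $\av f\leq0$. Thus \eqref{eq3.6} gives
\begin{equation*}
\av{|\nabla f|^2}\leq6-\log256+2\sigma\leq0.455+2.5\,\Psi,
\end{equation*}
and \eqref{eq3.16} is proved.

Finally, $g\leq\sum_k(1-m_k)=3$. The function $(1-m)\sqrt{1-m^2}$ is log-concave, and it exceeds $1$ at $m=-0.58$. Since $-0.58<m_k\leq\lambda$,
\begin{equation*}
g_k\geq(1-\lambda)\sqrt{1-\lambda^2}\geq(1-\lambda)(1-0.6\lambda^2)\geq1-1.15\,\lambda,
\end{equation*}
where the last step uses $\lambda(1-\lambda)\leq\frac14$. This gives \eqref{eq3.17}.
\end{proof}

It remains to understand the two M\"obius maps. If $M\in SL_2(\mathbb C)$, then there are $t\geq0$ and $v\in\Sp$ such that, for every $Z\in\mathbb C^2$ representing a point $x\in\Sp$,
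\begin{equation}\label{eq3.20}
\log\frac{|MZ|^2}{|Z|^2}=L(x):=\log(\cosh t+\sinh t\ v\cdot x).
\end{equation}
The M\"obius map $M$ has Jacobian $e^{-2L}$. For bounded $t$, the matrix $M$ is within $O(t)$ of $SU(2)$. Let $L^\sharp$ be $L$ minus its $L^2$-projection onto the linear functions, and put
\begin{equation*}
\ell(t)=t\coth t-1,\qquad \omega(t)=\frac{2t-1+e^{-2t}}4 .
\end{equation*}

\begin{lemma}\label{lem3.4}
We have
\begin{equation}\label{eq3.21}
\av L=\ell(t),\qquad \av{|\nabla L|^2}=2\ell(t),\qquad \av{|\nabla L^\sharp|^2}\leq\frac65\ell(t)^2,
\end{equation}
and
\begin{equation}\label{eq3.22}
L(x)\geq t\,v\cdot x+\omega(t)\big(1-(v\cdot x)^2\big).
\end{equation}
If $\omega(t)\leq0.088$, then $t\leq\frac12$ and $\ell(t)\leq\frac13t^2\leq\frac{10}{11}\omega(t)$.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Write $y=v\cdot x$, which is uniformly distributed on $[-1,1]$. Direct computation gives
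\begin{equation*}
\Delta L=e^{-2L}-1,\qquad \av L=\ell,\qquad \av{Le^{-2L}}=-\ell,\qquad \av{ye^{-2L}}=-\ell' .
\end{equation*}
Hence $\av{|\nabla L|^2}=2\ell$, the linear part of $L$ is $\frac32\ell'y$, and $\av{|\nabla L^\sharp|^2}=2\ell-\frac32\ell'^2$. Let $\beta=\sinh^2t$. By an integration by parts and Jensen's inequality for the measure $3y^2dy$,
\begin{equation*}
\ell=\frac12\int_0^1\log\big(1+\beta(1-y^2)\big)dy=\int_0^1\frac{\beta y^2\,dy}{1+\beta(1-y^2)}\geq\frac{\beta/3}{1+2\beta/5}.
\end{equation*}
Since $\ell''=2\ell/\beta$, this says that $2-3\ell''\leq\frac{12}5\ell$. Multiplying by $\ell'\geq0$ and integrating from $0$, we obtain the last inequality in \eqref{eq3.21}.

As a function of $y$, $L-ty$ vanishes at $y=\pm1$ and has nonnegative third derivative. So $(L-ty)/(1-y^2)$, which is minus a second divided difference, is nonincreasing. Its limit at $y=1$ is $\omega(t)$, and \eqref{eq3.22} follows.

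Finally, $\omega$ is increasing and $\omega(\frac12)=\frac1{4e}>0.088$. For $t\leq\frac12$, Taylor's formula gives
\begin{equation*}
\omega(t)\geq t^2\Big(\frac12-\frac t3+\frac{t^2}6-\frac{t^3}{15}\Big)\geq\frac{11}{30}t^2,
\end{equation*}
while $\ell(t)\leq t^2/3$ for all $t$.
\end{proof}

We can now prove the global inequality.

\begin{lemma}\label{lem3.5}
Inequality \eqref{eq1.6} holds.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Both sides of \eqref{eq1.6} are continuous on $\Rat$. By Lemma \ref{lem3.2} we may therefore assume that
\begin{equation*}
R=M_2\circ R_0\circ M_1^{-1},\qquad R_0=R_{a,b},\qquad |m_k|<1 .
\end{equation*}
Put $F=\cS(R)-\cS(T)$. The $L^2$-distance to $\cO$ is bounded, so we may also assume that $F\leq0.0005$.

Let $L_1$ and $L_2$ be the functions \eqref{eq3.20} of $M_1$ and $M_2$, with parameters $s$ and $t$ respectively. Write $\ell_1=\ell(s)$ and $\ell_2=\ell(t)$. The symbols $f$, $J$ and $y_j$ refer to $R_0$. Composition with $M_2$ leaves $\Res$ unchanged, replaces $f$ by $f+L_2\circ R_0$, and increases $\cD$ by
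\begin{equation*}
\Lambda:=\sum_{j=1}^4L_2(y_j).
\end{equation*}
By \eqref{eq3.12} and \eqref{eq3.22},
\begin{equation}\label{eq3.23}
\Lambda\geq\omega(t)\,\frac8g\min_kg_k\geq0 .
\end{equation}

\textbf{Step 1: a priori bounds.} Applying \eqref{eq3.5} to $R$ and using \eqref{eq3.11}, we get
\begin{equation*}
\cS(R)\geq7\log2+\frac92\log3-6+3\log\frac g3+2\sigma+\frac32\Lambda .
\end{equation*}
The constant on the right exceeds $3.7957$. Hence \eqref{eq3.13} and \eqref{eq3.15} give
\begin{equation}\label{eq3.24}
\Psi+\frac32\Lambda\leq0.2825+F\leq0.283 .
\end{equation}
In particular all conclusions of Lemma \ref{lem3.3} hold. By \eqref{eq3.17}, \eqref{eq3.23} and \eqref{eq3.24},
\begin{equation*}
\gamma\,\omega(t)\leq\Lambda\leq0.189-0.43\lambda^2\leq0.088\,\gamma .
\end{equation*}
The last inequality holds because $0.43\lambda^2-0.27\lambda+0.045$ has negative discriminant. Thus, by Lemma \ref{lem3.4},
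\begin{equation}\label{eq3.25}
\Lambda\geq\gamma\,\omega(t),\qquad \omega(t)\leq0.088,\qquad \ell_2\leq\frac{t^2}3\leq\frac{10}{11}\omega(t).
\end{equation}

\textbf{Step 2: the contribution of $M_1$ and $M_2$.} The Jacobian of $M_2\circ R_0$ is $\widetilde J=J+\Delta(L_2\circ R_0)$. By a change of variables, composition with $M_1^{-1}$ increases $\cS$ by $2\langle\widetilde JL_1\rangle$. Together with \eqref{eq3.4}, this gives
\begin{equation}\label{eq3.26}
\cS(R)=\cS(R_0)+\Lambda+2\av{L_2\circ R_0}+2\av{JL_1}-2\av{\nabla L_1\cdot\nabla(L_2\circ R_0)}.
\end{equation}
Let $N=(0.455+1.613\lambda^2)^{1/2}$. Then $0.67\leq N\leq1.08$, and $\av{|\nabla f|^2}\leq N^2$ by \eqref{eq3.16}. Since $R_0$ is conformal of degree three, every smooth function $\varphi$ satisfies
\begin{equation*}
\av{J\,\varphi\circ R_0}=3\av\varphi,\qquad \av{|\nabla(\varphi\circ R_0)|^2}=3\av{|\nabla\varphi|^2}.
\end{equation*}
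The function $f$ is invariant under $D_2$, and $R_0$ commutes with $D_2$. The $D_2$-average of a linear function $\varphi$ is zero. Therefore $\nabla f$ is orthogonal in $L^2$ to $\nabla\varphi$ and to $\nabla(\varphi\circ R_0)$ for every linear $\varphi$. Using $J=3+\Delta f$ and \eqref{eq3.21}, we obtain
\begin{align*}
\av{JL_1}&=3\ell_1-\av{\nabla f\cdot\nabla L_1^\sharp}\geq\big(3-\sqrt{6/5}\,N\big)\ell_1,\\
\av{L_2\circ R_0}&=\ell_2+\frac13\av{\nabla f\cdot\nabla(L_2^\sharp\circ R_0)}\geq\big(1-\sqrt{2/5}\,N\big)\ell_2,\\
\av{\nabla L_1\cdot\nabla(L_2\circ R_0)}&\leq\sqrt{12\,\ell_1\ell_2}.
\end{align*}
Inserting these bounds and \eqref{eq3.16} in \eqref{eq3.26}, we arrive at
\begin{equation}\label{eq3.27}
F\geq0.39\lambda^2+\Lambda+(2-1.265N)\ell_2+(6-2.191N)\ell_1-2\sqrt{12\,\ell_1\ell_2}.
\end{equation}

\textbf{Step 3: conclusion.} Minimizing over $\ell_1$ in \eqref{eq3.27} gives
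\begin{equation*}
F\geq0.39\lambda^2+\Lambda-K\ell_2,\qquad K=\frac{12}{6-2.191N}-2+1.265N>0 .
\end{equation*}
On $[0.67,1.08]$ the convex function $12/(6-2.191N)$ is at most $1.579+1.597N$, as one checks at the two endpoints. Hence
\begin{equation*}
K\leq2.862N-0.421\leq0.909+1.54N^2\leq1.61+2.485\lambda^2 .
\end{equation*}
Since $\gamma\geq2.666-3.067\lambda$ and $3.067\lambda\leq2\lambda^2+1.176$, it follows that
\begin{equation*}
\frac{10}{11}K-\gamma\leq2.26\lambda^2+3.067\lambda-1.202\leq4.26\lambda^2-0.026 .
\end{equation*}
By \eqref{eq3.25}, we conclude that
\begin{equation*}
F\geq0.39\lambda^2-(4.26\lambda^2-0.026)\,\omega(t)\geq0.015\,\lambda^2+0.026\,\omega(t).
\end{equation*}
Thus $F\geq0$ and $\rho^2+t^2\leq CF$, where $C$ denotes absolute constants. Returning to \eqref{eq3.27}, we also get $\ell_1\leq C(F+\ell_2)\leq CF$, and so $s^2\leq CF$.

All parameters now range over a fixed compact set on which the resultant does not vanish, by \eqref{eq3.19}. On this set $R$ depends smoothly on them, and $R\in\cO$ when $\rho=s=t=0$. Therefore
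\begin{equation*}
\operatorname{dist}_{L^2}(R,\cO)\leq C(\rho+s+t)\leq C\sqrt F,
\end{equation*}
which is \eqref{eq1.6}.
\end{proof}

To pass from $\delta=0$ to small $\delta>0$, we need the symmetry of $T$ and a slice through $T$. The function $h=1-r$ is invariant under $\mathbb T$, and so is $J_T$. Hence, for $g\in\mathbb T$, the rational maps $T\circ g$ and $T$ induce the same metric, and $T\circ g=\tau(g)\circ T$ for a unique $\tau(g)\in SO(3)$. The homomorphism $\tau$ is the identity on $D_2$. Every nontrivial normal subgroup of $\mathbb T$ contains $D_2$, so $\tau$ is injective. The four critical points of $T$ are simple and form a $\mathbb T$-invariant set, hence a regular tetrahedron. In particular the stabilizer of $T$ is finite, and $\cO$ is a compact manifold of dimension six. We let $\mathbb T$ act on maps by $u\mapsto\tau(g)^{-1}\circ u\circ g$.

\begin{lemma}\label{lem3.6}
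If $R\in\Rat$ is sufficiently close to $T$ and is fixed by $\mathbb T$, then $R=T$.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Let $x$ be a critical point of $T$, and let $g\in\mathbb T$ be an element of order three fixing $x$. The map $R$ has exactly one critical point $x'$ near $x$. It is fixed by $g$, so $x'=x$. The nearby points $R(x)$ and $T(x)$ are both fixed by the nontrivial rotation $\tau(g)$, so they coincide. Thus $R=p/q$ and $T=p_T/q_T$ have the same value and zero derivative at four points. The sextic form $pq_T-qp_T$ has four double zeros, and so it vanishes identically.
\end{proof}

We parametrize the maps near $T$ by $U(\xi)=(T+\xi)/|T+\xi|$, where $\xi:\Sp\to\mathbb R^3$ and $\xi\cdot T=0$. Let $\cK_0$ be the tangent space of $\cO$ at $T$. Let $\cK$ be its $L^2$-orthogonal complement in the tangent space of $\Rat$, so that $\dim\cK=8$. Set
\begin{equation}\label{eq3.28}
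\Sigma=\{U(\xi):\xi\perp\cK_0\}.
\end{equation}
By the implicit function theorem, every map which is $C^1$-close to $T$ is carried into $\Sigma$ by a small rotation. Near $T$, the set $\Rat\cap\Sigma$ consists of the maps
\begin{equation*}
R_\kappa=U\big(\kappa+\varphi_0(\kappa)\big),\qquad \kappa\in\cK\ \mbox{small},
\end{equation*}
where $\varphi_0$ is smooth, $\varphi_0(\kappa)\perp\cK_0\oplus\cK$ and $\varphi_0(\kappa)=O(|\kappa|^2)$. All these objects are equivariant under $\mathbb T$.

\begin{lemma}\label{lem3.7}
There are $r_0>0$ and $\delta_1>0$ such that, for $0\leq\delta\leq\delta_1$, the function $\kappa\mapsto G_\delta(R_\kappa)$ is of class $C^2$ and has positive definite Hessian on $\{|\kappa|\leq r_0\}$.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Let $\Theta=|dR_\kappa|^2$, which is smooth in $(\kappa,x)$. For $\delta>0$,
\begin{equation}\label{eq3.29}
\partial_\kappa^2G_\delta(R_\kappa)=\av{\big(1+\log(\delta+\Theta)\big)\partial_\kappa^2\Theta+\frac{\partial_\kappa\Theta\otimes\partial_\kappa\Theta}{\delta+\Theta}}.
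\end{equation}
We have $|\partial_\kappa\Theta|^2\leq C\Theta$. By \eqref{eq3.2}, $\Theta$ is comparable to the product of the squared distances to the four critical points of $R_\kappa$. Hence the integrand is bounded in $L^2$, uniformly for small $\kappa$ and $0\leq\delta\leq1$. By Vitali's theorem, the right-hand side of \eqref{eq3.29} is continuous in $(\kappa,\delta)$ up to $\delta=0$. The same is true of the first derivatives. So $G_\delta(R_\kappa)\to G_0(R_\kappa)$ in $C^2$ as $\delta\to0^+$.

Since $R_\kappa=T+\kappa+O(|\kappa|^2)$ and $\kappa\perp\cK_0$, we have $\operatorname{dist}_{L^2}(R_\kappa,\cO)\geq C^{-1}|\kappa|$ for small $\kappa$. By \eqref{eq1.6}, the Hessian is positive definite at $(\kappa,\delta)=(0,0)$. The lemma follows by continuity.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th2}}}]
We have already proved \eqref{eq1.6} and \eqref{eq1.7}, and they settle the case $\delta=0$. Decrease $r_0$ so that Lemma \ref{lem3.6} applies to $R_\kappa$ for $|\kappa|\leq r_0$.

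By Theorem \ref{th1}, $G_\delta$ has a minimizer on $\Rat$. Let $\delta_k\to0^+$, and let $R_k$ minimize $G_{\delta_k}$. Then $G_{\delta_k}(R_k)\leq G_{\delta_k}(T)\to G_0(T)$. By Lemma \ref{lem2.1} and \eqref{eq1.6}, a subsequence converges to $T$ in $H^1$, up to rotations. The limit has degree three, so the normalized coefficients of $R_k$ converge to those of $T$, and the convergence is smooth.

Consequently there is $\delta_0\in(0,\delta_1]$ such that, for $0<\delta\leq\delta_0$, every minimizer of $G_\delta$ is a rotation of some $R_\kappa$ with $|\kappa|<r_0$. By Lemma \ref{lem3.7}, this $\kappa$ is the unique minimum point of $G_\delta(R_\kappa)$ in the ball $\{|\kappa|\leq r_0\}$. Both the ball and the function are invariant under $\mathbb T$. Hence $R_\kappa$ is fixed by $\mathbb T$, and $R_\kappa=T$ by Lemma \ref{lem3.6}.
\end{proof}

\section{Uniqueness and symmetry: Proof of Theorem \ref{th3}.}
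\quad Throughout this section $\delta\in(0,\delta_0]$ is fixed and $\varepsilon=\alpha-1$. We use two known facts.

The first is the regularity theory of Sacks and Uhlenbeck \cite[Sections 2 and 3]{SU}, applied on the sphere of radius $\sqrt\delta$. For $\alpha$ close to $1$, the critical points of $E_\alpha^\delta$ are smooth. Moreover, given $2<n<\infty$, there is $\epsilon_0>0$ such that a critical point with $\int_B|du|^2<\epsilon_0$ on a small disc $B$ is bounded in $W^{2,n}$ on any smaller concentric disc, uniformly for $\alpha$ close to $1$.

The second is that the kernel of the Jacobi operator of the Dirichlet energy at a rational map is the tangent space of the manifold of rational maps of the same degree \cite{GW}. At $T$, this kernel is $\cK_0\oplus\cK$.

\begin{lemma}\label{lem4.1}
Let $\mathcal U$ be a neighborhood of $T$ in $C^{2,1/4}$. If $\alpha>1$ is sufficiently close to $1$, then every minimizer of $e_\delta(\alpha)$ has a rotation which belongs to $\Sigma\cap\mathcal U$.
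\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Let $u_k$ be a minimizer of $e_\delta(\alpha_k)$ with $\alpha_k\to1^+$. By Theorems \ref{th1} and \ref{th2}, we may assume that $u_k\to T$ in $H^1$, after passing to a subsequence and rotating. Hence the small energy condition holds on all discs of a fixed radius, and $\{u_k\}$ is bounded in $W^{2,4}\subset C^{1,1/2}$. The Euler--Lagrange equation is
\begin{equation*}
\Delta u_k+(\alpha_k-1)\frac{\nabla|du_k|^2\cdot\nabla u_k}{\delta+|du_k|^2}+|du_k|^2u_k=0 .
\end{equation*}
The coefficients of the second derivatives in the middle term tend to zero in $C^{0,1/2}$. By the Schauder estimates, $\{u_k\}$ is bounded in $C^{2,1/2}$, and so $u_k\to T$ in $C^{2,1/4}$. A further rotation, which tends to the identity, carries $u_k$ into $\Sigma$. The sequence was arbitrary, so the lemma follows.
\end{proof}

The next lemma is an application of the usual reduction near a nondegenerate critical manifold, see for instance \cite{AM}.

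\begin{lemma}\label{lem4.2}
There is a neighborhood $\mathcal U$ of $T$ in $C^{2,1/4}$ such that, for all small $\varepsilon>0$, the restriction of $E_{1+\varepsilon}^\delta$ to $\Sigma$ has at most one critical point in $\mathcal U$.
\end{lemma}
\begin{proof}[\textup{\textbf{Proof}}]
Write the elements of $\Sigma$ as $U(\kappa+\varphi)$, with $\kappa\in\cK$ and $\varphi\perp\cK_0\oplus\cK$. Since $\delta>0$, the $L^2$-gradient of $E_{1+\varepsilon}^\delta(U(\kappa+\varphi))$ with respect to $\varphi$ is a smooth map of $(\kappa,\varphi,\varepsilon)$ near the origin, with $\varphi\in C^{2,1/4}$ and with values in $C^{0,1/4}$. At the origin it vanishes. Its derivative in $\varphi$ there is twice the Jacobi operator, restricted to the complement of its kernel, and this is an isomorphism.

By the implicit function theorem, the zeros of this gradient near the origin form a smooth graph $\varphi=\varphi(\kappa,\varepsilon)$. Rational maps are critical when $\varepsilon=0$, so $\varphi(\kappa,0)=\varphi_0(\kappa)$. A critical point on $\Sigma$ near $T$ lies on this graph, and its component $\kappa$ is a critical point of
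\begin{equation*}
I(\kappa,\varepsilon)=E_{1+\varepsilon}^\delta\big(U(\kappa+\varphi(\kappa,\varepsilon))\big).
\end{equation*}
We have $I(\kappa,0)=\delta+6$. Since $R_\kappa$ is critical for $E_1^\delta$, we also have $\partial_\varepsilon I(\kappa,0)=G_\delta(R_\kappa)$. Therefore
\begin{equation*}
I(\kappa,\varepsilon)=\delta+6+\varepsilon\,\widetilde I(\kappa,\varepsilon),
\end{equation*}
where $\widetilde I$ is smooth and $\widetilde I(\kappa,0)=G_\delta(R_\kappa)$. By Lemma \ref{lem3.7}, $\widetilde I(\cdot,\varepsilon)$ is strictly convex on a fixed ball about $0$ for all small $\varepsilon$. Thus it has at most one critical point in this ball.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th3}}}]
Take $\mathcal U$ as in Lemma \ref{lem4.2}. After shrinking it, we may assume that it is invariant under $\mathbb T$. Let $\alpha>1$ be close to $1$. By Lemma \ref{lem4.1}, every minimizer of $e_\delta(\alpha)$ has a rotation in $\Sigma\cap\mathcal U$. This rotation is a critical point of $E_\alpha^\delta$ on $\Sigma$. By Lemma \ref{lem4.2} there is only one such point, which we call $u_\alpha$. This proves the uniqueness.

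For $g\in\mathbb T$, the map $\tau(g)^{-1}\circ u_\alpha\circ g$ is again a minimizer in $\Sigma\cap\mathcal U$. Hence it equals $u_\alpha$, which is \eqref{eq1.8}. Finally, Lemma \ref{lem4.1} applied to smaller neighborhoods shows that $u_\alpha\to T$ in $C^2$ as $\alpha\to1^+$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$}, Progress in Mathematics 240, Birkh\"auser, Basel, 2006.
\bibitem{BS} R. A. Battye and P. M. Sutcliffe, Skyrmions, fullerenes and rational maps, \emph{Rev. Math. Phys.} 14 (2002), 29--85.
\bibitem{DM} L. DeMarco, Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity, \emph{Math. Ann.} 326 (2003), 43--73.
\bibitem{GW} R. Gulliver and B. White, The rate of convergence of a harmonic map at a singular point, \emph{Math. Ann.} 283 (1989), 539--549.
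\bibitem{HK} I. Hen and M. Karliner, Baby Skyrmions on the two-sphere, \emph{Phys. Rev. E} 77 (2008), 036612.
\bibitem{HLM} J. H\"orter, T. Lamm and M. Micallef, Rigidity of $\varepsilon$-harmonic maps of low degree, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (2023).
\bibitem{HMS} C. J. Houghton, N. S. Manton and P. M. Sutcliffe, Rational maps, monopoles and Skyrmions, \emph{Nuclear Phys. B} 510 (1998), 507--537.
\bibitem{LMM1} T. Lamm, A. Malchiodi and M. Micallef, Limits of $\alpha$-harmonic maps, \emph{J. Differential Geom.} 116 (2020), 321--348.
\bibitem{LMM2} T. Lamm, A. Malchiodi and M. Micallef, A gap theorem for $\alpha$-harmonic maps between two-spheres, \emph{Anal. PDE} 14 (2021), 881--889.
\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of $2$-spheres, \emph{Ann. of Math.} 113 (1981), 1--24.
\bibitem{Sh} B. Sharp, Low energy $\alpha$-harmonic maps into the round sphere, preprint, 2024.
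\end{thebibliography}
\end{document}
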